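# Stability of the inhomogeneous cooling state of a dense fluid of inelastic hard spheres in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a freely cooling dense fluid of nearly elastic hard spheres in a channel of length $L$. The fluid has inhomogeneous states (IS), in which the density is constant in time and the energy decays as $[1+t/t_c]^{-2}$. Their stability in long channels has rested on simulations of moderately sized dilute systems and on a heuristic argument. We prove it for the complete Navier–Stokes equations, at fixed small inelasticity and for all sufficiently large $L$. The mean density can take any value below close packing, and the constitutive relations are specified only by their smoothness and limiting behavior. Small perturbations decay as a power of time, with an exponent that tends to $2/3$ for disks and $4/5$ for spheres in the limit of large size and weak inelasticity. We also show that the condensed phase is jammed rather than liquid, and we find the exact asymptotic form of $t_c\propto\sqrt L$. No IS, in any container shape or dimension, has a cooling time that grows faster with size.

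## I. Introduction

A closed collection of inelastically colliding particles has no equilibrium, and one asks what takes its place at long times. In a small container this is the homogeneous state, whose energy decays as $[1+t/t_c]^{-2}$ [1]. In a large container that state is destroyed by the clustering instability [2].

For a dilute gas in a narrow channel, Meerson, Fouxon and Vilenkin [3] found exact solutions with no flow and a stationary, non-uniform density. They studied the relaxation to these inhomogeneous states (IS) in the fast sound limit, where the pressure is uniform. At a given coefficient of restitution $r$, that limit requires the length to be much less than $l_{cr}/\sqrt{1-r^2}$, where $l_{cr}$ is the clustering length. The IS also exist in higher dimensions [4], where simulations of the dilute equations indicate a collapse instead [5].

Fouxon [6] extended the IS to dense fluids and proposed that they are the final state in the thermodynamic limit. He supported this by simulations of the dilute gas up to the length $8l_{cr}$. For longer channels, which contain a dense phase, he argued that each phase is locally stable and set aside non-local instabilities. Such instabilities do occur in related problems: a static cluster between two heated walls can lose stability to oscillations [7]. To our knowledge, stability in the thermodynamic limit has remained unproved even for the dilute gas.

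Here we prove it, for both dilute and dense fluids. The smallness required of $1-r$ does not depend on the length, so the fast sound restriction is removed. The spectral gap, in the logarithmic time $\ln(1+t/t_c)$, stays open as $L\to\infty$. Its limiting value is $4/(3\gamma)$, where $\gamma$ is the adiabatic index. The main difficulty is that the temperature varies exponentially along the channel, so local time scales are not uniformly separated. We show that sound which reaches the dense region is absorbed in the gas, and that sound confined to the gas is damped at an explicit rate.

We also determine the structure of the state at any mean density, whereas Ref. [6] treats a fluid that is dilute on average. The macroscopic liquid phase proposed there is incompatible with a diverging $t_c$. The condensate is instead exponentially close to the packing density, like the clusters known in driven systems [8].

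The results concern the fluid mechanical equations, and the stability we prove is with respect to small perturbations.

Section II introduces the equations. Section III constructs the IS, and Section IV bounds the cooling time in any container. Section V states the stability result. Sections VI–VIII locate the spectrum, and Section IX treats the non-linear problem.

## II. Fluid mechanics of the dense fluid in the channel

We use the mass coordinate $0<m<M$ and the specific volume $V=1/\rho$. Hard spheres have no energy scale, so the equations of longitudinal flow have the form [6]

$$
V_t=v_m,\qquad v_t=-\Sigma_m,\qquad \frac{T_t}{\gamma-1}=-\Sigma v_m+(\rho\kappa\sqrt T\,T_m)_m-\Gamma T^{3/2}.
$$

Here $\Sigma=p-\rho\nu\sqrt T v_m$ and $p=T/W$. The coefficients $W,\nu,\kappa,\Gamma$ are functions of the density. The walls are rigid and insulating, so $v=T_m=0$ at both ends.

In the dilute limit $W=V$, $\nu=\nu_0$, $(\gamma-1)\kappa=\kappa_0$ and $(\gamma-1)\Gamma=\Lambda\rho$. With $\beta=\nu_0/\kappa_0$, disks have $(\gamma,\beta)=(2,1/4)$ and spheres have $(\gamma,\beta)=(5/3,8/15)$. As in Ref. [6], the coefficients depend on $r$ only through the factor $\Lambda\propto1-r^2$.

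We take $W$ as the state variable, write $V=\mathcal V(W)$, and define

$$
a=\frac{d\mathcal V}{dW},\qquad k=\frac{(\gamma-1)\rho W\kappa}{\kappa_0},\qquad g=\frac{(\gamma-1)W\Gamma}{\Lambda},\qquad n=\frac{\rho W\nu}{\kappa_0}.
$$

Close packing corresponds to $W=0$, and $\mathcal V(0)=V_p=1/\rho_p$. We make one assumption.

> The functions $a,k,g,n$ are smooth and positive on $0\le W<\infty$. As $W\to\infty$ they tend to $1,1,1,\beta$, and their derivatives with respect to $\ln W$ tend to zero.

This is the free-volume behavior: the pressure has a simple pole at close packing, and the other coefficients diverge in proportion to it, as the collision frequency does. The pressure, conductivity and cooling rate of Ref. [8] have this form. The illustrative equation of state in Ref. [6], which has a double pole, does not. The dilute gas is the case $V_p=0$, $a=k=g=1$, $n=\beta$.

Let $\sigma$ be the particle diameter, $d$ the dimension and $T_*$ an arbitrary unit of temperature. We measure $m$ in units of $m_0=\sqrt{2\kappa_0/\Lambda}$, the volumes $V$ and $W$ in units of $\sigma^d$, and time in units of $2\sigma^d/(\Lambda\sqrt{T_*})$. Set $y=\sqrt T$, $b=(\gamma-1)/2$ and $\varepsilon=\kappa_0\Lambda/2\propto1-r^2$. Then

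$$
\begin{aligned}
&V_t=v_m,\qquad \varepsilon v_t=-\Sigma_m,\qquad \Sigma=p\,(1-\varepsilon n v_m/y),\\
&yy_t=-b\Sigma v_m+(kp\,y_m)_m-gpy,\qquad p=y^2/W .
\end{aligned}\tag{1}
$$

The length is $L=\int_0^MV\,dm$ and the mean density is $\rho_0=M/L$.

## III. Inhomogeneous solutions in the thermodynamic limit

Equations (1) are solved by $v=0$, $W=w^2(m)$, $p=(1+Ct)^{-2}$ provided that

$$
(kw')'=gw-Cw^2,\qquad w'(0)=w'(M)=0. \tag{2}
$$

Thus $t_c=1/C$. We consider decreasing solutions, labeled by $C$ and $w_0=w(M)$, with both parameters small. Below, $X\lesssim Y$ means $X\le\mathrm{const}\cdot Y$ with a constant independent of $C,w_0,\varepsilon$. We write $X\asymp Y$ if both bounds hold.

Equation (2) has the first integral

$$
\tfrac12(kw')^2=\Phi(w)=\int_{w_0}^w k(s^2)\,s\,[g(s^2)-Cs]\,ds .
$$

The bracket is positive for $s<\inf g/C$. For small $C$ it is strictly decreasing beyond that point. Hence $\Phi$ has exactly one zero $w_1>w_0$, and this zero is simple. The decreasing solution therefore exists, and its mass $M=\int_{w_0}^{w_1}k\,dw/\sqrt{2\Phi}$ is continuous in $(C,w_0)$.

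The function $f=Cw$ obeys $(kf')'=gf-f^2$. As $(C,w_0)\to0$ we have $C^2\Phi\to f^2/2-f^3/3$. So, in $C^2$ on bounded intervals,

$$
f\to f_\infty=\frac{3}{2\cosh^2(m/2)}, \tag{3}
$$

which is the hole profile of Ref. [3]. For $w\le\inf g/(2C)$ we have $\Phi\asymp w^2-w_0^2$. Together with (3), this gives $-f'\asymp\sqrt{f^2-f^2(M)}$ on $[1,M]$. Consequently,

$$
|f'|\lesssim f\ \text{ on }[0,M],\qquad -f'\asymp f\ \text{ on }[1,M-1],\qquad M\asymp\ln\frac1{Cw_0}. \tag{4}
$$

In particular, $f$ decays exponentially, and $\int_m^Mf^j\lesssim f^j(m)$ for each fixed $j>0$. The ratio $(\mathcal V-V_p)/W$ is bounded and tends to one at large $W$. Dominated convergence then gives

$$
C^2\int_0^M(\mathcal V-V_p)\,dm\to\int_0^\infty f_\infty^2\,dm=3. \tag{5}
$$

We now prescribe $0<\rho_0<\rho_p$ and a large $L$. We need $M=\rho_0L$ and $\int(\mathcal V-V_p)dm=G$, where $G=L(1-\rho_0/\rho_p)$. Consider the rectangle

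$$
2/G\le C^2\le4/G,\qquad e^{-KL}\le w_0\le1/L,
$$

with $K$ a large constant. By (5), $\int(\mathcal V-V_p)dm-G$ has opposite signs on the first pair of sides. By (4), $M-\rho_0L$ has opposite signs on the second pair. The Poincaré–Miranda theorem gives a point where both vanish, and (5) gives $C^2G\to3$ there. This proves the first result.

> **Result 1.** For every $0<\rho_0<\rho_p$ and all sufficiently large $L$ there is a monotone IS, with $C\to0$ and $w_0\to0$ as $L\to\infty$. In physical units, with $l_{cr}=m_0/\rho_0$, its cooling time is
> $$t_c=\frac{2+o(1)}{\Lambda\sqrt{\rho_0\,p(0)}}\sqrt{\frac{L}{3l_{cr}}\Big(1-\frac{\rho_0}{\rho_p}\Big)}. \tag{6}$$

For $\rho_0\ll\rho_p$ this reduces to the expression of Ref. [6]. The spatial structure, however, differs from the one described there.

Let $m_1$ be the point where $W=1$. Since $-w'/w\to1$ in the range $1\ll w\ll1/C$, the mass of the gas is $m_1=(\frac12+o(1))\ln L$. By (4), densities between any two fixed values in $(0,\rho_p)$ occupy a layer whose mass and thickness stay bounded. Beyond this layer, $V-V_p\lesssim e^{-c(m-m_1)}$ with $c>0$. Thus almost all particles belong to a jammed block.

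## IV. Cooling time in an arbitrary container

Let the container be a fixed smooth bounded domain, or a box, dilated by a factor $L\ge1$. The dimension is arbitrary, and $\rho_0<\rho_p<\infty$ is fixed. With $\Theta=\int_0^wk\mathcal V\,dw$, the analogue of (2) is

$$
\nabla^2\Theta=\rho\,(gw-Cw^2), \tag{7}
$$

with zero normal derivative at the walls.

> **Result 2.** For every IS in such a container, $t_c\lesssim\sqrt L$, and the average of $\sqrt W$ over the particles is $\lesssim1/t_c$. The constants depend on the shape and on $\rho_0$.

Since $\mathcal V\ge W\inf a$, the product $\rho w^2$ is bounded. Integrating (7) gives $\langle\rho gw\rangle=C\langle\rho w^2\rangle\lesssim C$, where the brackets denote volume averages. This is the second assertion.

The same equality implies $\max w\ge\inf g/C$, so $\max\Theta\gtrsim C^{-3}$. Also, $-\nabla^2\Theta\lesssim C$. We add a constant to the Neumann Green function to make it non-negative; its integral is then $\lesssim L^2$. Therefore

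$$
\max\Theta-\langle\Theta\rangle\lesssim CL^2 .
$$

On the other hand, $\rho\ge\rho_0/2$ in a fraction at least $\rho_0/(2\rho_p)$ of the volume, and $\Theta$ is bounded there. For small $C$ this gives $\max\Theta-\langle\Theta\rangle\gtrsim C^{-3}$. Hence $C^4L^2\gtrsim1$, which is the first assertion.

A diverging cooling time therefore forces almost all particles to close packing, in any geometry. The estimate of the dissipation in Ref. [6] keeps the contribution of the gas, of order $\sqrt L$, and omits that of the assumed liquid, which would be of order $L$.

## V. Small perturbations of the IS

We return to the channel. Following Ref. [6], we pass to variables in which the IS is stationary. Put $s=\ln(1+Ct)$. Multiply $y$ and $v$ by $Ce^s$, multiply $V$ and $W$ by $C^2$, and multiply $p$ by $e^{2s}$. Then

$$
V_s=v_m,\qquad\varepsilon(v_s-v)=-\Sigma_m,\qquad yy_s-y^2=-b\Sigma v_m+(kpy_m)_m-gpy. \tag{8}
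$$

The coefficients are evaluated at $W/C^2$, and the IS is $y=f$, $p=1$, $v=0$. Perturbations are taken at fixed $M$ and $L$.

> **Result 3.** There is $\delta>0$, depending only on the constitutive functions, such that the following holds whenever $C,w_0,\varepsilon\le\delta$.
>
> (a) The spectrum of the linearization of (8) in $\operatorname{Re}\lambda\ge-5/6$ consists of one real eigenvalue $\lambda_1<0$. It tends to $-4/(3\gamma)$ as $(C,w_0,\varepsilon)\to0$ in any manner.
>
> (b) Let $0<\omega<|\lambda_1|$. Take initial data $(V,v,y)$ that obey the boundary conditions and are close enough to the IS in $H^1\times H^2\times H^2$. They produce a global solution of (1) with
> $$\|V-\mathcal V(w^2)\|_{H^1}+\|(1+Ct)v\|_{H^2}+\|(1+Ct)y-w\|_{H^2}=O\big([1+t/t_c]^{-\omega}\big).$$

By Result 1, this applies at every fixed $\varepsilon\le\delta$ to all sufficiently long channels. The neighborhood and the prefactor in (b) may depend on $L$ and $\varepsilon$.

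### A. Linearized equations

Write $y=f(1+\theta)$, $W=f^2(1+u)$, $p=1+q$ and $\Sigma=1+\Pi$, with perturbations proportional to $e^{\lambda s}$. Let $\xi$ be the displacement, so that $v=\lambda\xi$. Define

$$
k_1=W\frac{dk}{dW},\qquad g_1=W\frac{dg}{dW},\qquad Q=\frac{g+2g_1-2f}{k},\qquad\psi=kf\theta .
$$

With $J$ the perturbation of $kpy_m$, the linearized equations are

$$
\xi'=af^2u,\qquad \Pi'=-\varepsilon\lambda(\lambda-1)\xi,\qquad q=2\theta-u,\qquad\Pi=q-\varepsilon\lambda nafu, \tag{9}
$$

$$
J=\psi'+(k-k_1)f'q,\qquad J'=Q\psi+(g-g_1)fq+\lambda f^2(\theta+bau). \tag{10}
$$

The boundary conditions are $\xi=J=0$ at both ends.

For $\operatorname{Re}\lambda\ge-1$ and small $\varepsilon$, the factor $1+\varepsilon\lambda naf$ does not vanish. Equations (9) and (10) then form a regular first-order system for $(\xi,\Pi,\psi,J)$. The resolvent equation is the inhomogeneous version of this system, so the spectrum in this half-plane consists of eigenvalues.

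### B. A positive solution of the static problem

Differentiating the equation for $f$ shows that $F=-kf'$ obeys $F''=QF$. Let $\varphi$ solve the same equation on $[1,M]$ with $\varphi(M)=f(M)$ and $\varphi'(M)=0$. We claim that

$$
\varphi\asymp f,\qquad|\varphi'|\lesssim f. \tag{11}
$$

Fix $R$. On $[M-R,M]$ we have $w\to0$, so $Q\to c_0^2=g(0)/k(0)$. On this interval $f/f(M)$ and $\varphi/f(M)$ both tend to $\cosh c_0(M-m)$. At $m=M-R$, the ratio $\varphi/F$ tends to $\coth(c_0R)/[k(0)c_0]$.

The Wronskian of $\varphi$ and $F$ is of order $f^2(M)$, so $|(\varphi/F)'|\lesssim f^2(M)/F^2$. By (4), the variation of $\varphi/F$ over $[1,M-R]$ is $\lesssim f^2(M)/f^2(M-R)$, which is small for large $R$. This proves $\varphi\asymp f$. Integrating $\varphi''=Q\varphi$ from $M$ bounds $\varphi'$.

We now multiply $\varphi$ by a constant of order one so that $\varphi(1)=F(1)$. Then $\varphi\to-f_\infty'$ on bounded subintervals of $[1,\infty)$. We extend $\varphi$ to $[0,1]$ with $\varphi'(0)=0$, keeping it bounded below and bounded in $C^2$. Its positivity is what excludes thermal modes localized in the dense region.

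## VI. Perturbations with bounded exponents

In this section $\lambda$ ranges over a fixed disk, and constants may depend on its radius. Introduce

$$
U=2\theta-\Pi=(1+\varepsilon\lambda naf)u,\qquad\Psi=kfU,\qquad\tilde J=2J-3kf'\Pi .
$$

Using $(kf)'=(k+2k_1)f'$ and $(kf')'=gf-f^2$ in (10), we obtain

$$
\Psi'=\tilde J+e_1,\qquad \tilde J'=Q\Psi+f^2\big[(\lambda+1)\Pi+\lambda(1+2ba)U\big]+e_2,
$$

where $|e_1|+|e_2|\lesssim\varepsilon f(f|U|+|\xi|)$. The terms of order $f\Pi$ have cancelled.

On $[1,M]$ put $A=\Psi/\varphi$ and $Y=\varphi\tilde J-\varphi'\Psi$, so that $|A|\asymp|U|$. Then

$$
A'=\frac{Y}{\varphi^2}+\frac{e_1}{\varphi},\qquad Y'=\varphi f^2\big[(\lambda+1)\Pi+\lambda(1+2ba)U\big]+\varphi e_2-\varphi'e_1 .
$$

The conditions at $m=M$ become $\xi=Y=0$, leaving $A(M)$ and $\Pi(M)$ free. Let $S(m)=\sup_{[m,M]}(|A|+|\Pi|)$. Integration from $M$ gives, in turn,

$$
|\xi|\lesssim f^2S,\qquad|Y|\lesssim f^3S,\qquad|A'|+|\Pi'|\lesssim fS .
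$$

Since $\int f\lesssim1$, Gronwall's inequality bounds $S$ uniformly. For fixed end values it follows that

$$
|A(m)-A(M)|+|\Pi(m)-\Pi(M)|\lesssim f(m). \tag{12}
$$

Let $D(\lambda)$ be the determinant of the vectors $(\xi(0),2J(0))$ for the two solutions with $(A(M),\Pi(M))=(1,0)$ and $(0,1)$. This is an Evans function: it is analytic, and its zeros are the eigenvalues.

Now let $(C,w_0,\varepsilon)\to0$. The bounds above give compactness on bounded intervals. In the limit $\Pi$ is constant and, with $f=f_\infty$,

$$
(f^2U')'=f^3\big[(\gamma\lambda-1)U+(\lambda+1)\Pi\big]. \tag{13}
$$

Also $A=U/z$, where $z=\tanh(m/2)=-f'/f$. So (12) gives $U(\infty)=A(M)$. This determines $U$, because the homogeneous equation has one solution tending to $1$ and another growing as $e^{2m}$.

Denote the first of these by $U_\lambda$. The two limiting solutions are $U_\lambda$ and $(\lambda+1)(U_\lambda-1)/(\gamma\lambda-1)$. We use $\xi(0)=-\int f^2U$, $2J(0)=\frac32U'(0)$ and $\int f^2=3$. Locally uniformly in $\lambda$, this gives

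$$
D(\lambda)\to-\frac92\,\frac{\lambda+1}{\gamma\lambda-1}\,U_\lambda'(0). \tag{14}
$$

In the variable $z$, the equation for $U_\lambda$ is Gegenbauer's equation,

$$
(1-z^2)U_{zz}-6zU_z+6(1-\gamma\lambda)U=0 .
$$

Hence $U_\lambda'(0)=0$ exactly when $6(1-\gamma\lambda)=l(l+5)$ with $l=0,2,4,\dots$. These zeros are simple, since the problem is of Sturm–Liouville type. The zero with $l=0$ cancels the denominator in (14). The zeros of the limit are therefore

$$
\lambda=-1,\qquad\lambda=-\frac{(l-1)(l+6)}{6\gamma},\quad l=2,4,\dots \tag{15}
$$

The first corresponds to a shift of time. The others describe the relaxation to the dilute hole at uniform pressure, the problem studied in Ref. [3].

Only $-4/(3\gamma)$ lies in $\operatorname{Re}\lambda\ge-5/6$. By Hurwitz's theorem, the part of any fixed large disk in this half-plane eventually contains exactly one eigenvalue. It converges to $-4/(3\gamma)$, and it is real by conjugation symmetry. It remains to exclude large $|\lambda|$.

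## VII. Response of the temperature to rapid changes of pressure

We use the norms $\|\phi\|_j^2=\int_0^Mf^j|\phi|^2dm$. Suppose that $\operatorname{Re}\lambda\ge-1$ and that $|\lambda|$ exceeds a sufficiently large constant. We show that every eigenfunction obeys

$$
\|\theta\|_j+\|u\|_j\lesssim\|q\|_j,\qquad j=\tfrac12,\ 1, \tag{16}
$$

uniformly in $\lambda$.

Put $\eta=\psi/\varphi$, so that $|\eta|\asymp|\theta|$. The function $X=\varphi J-\varphi'\psi$ vanishes at both ends. By (10) and (11),

$$
X=\varphi^2\eta'+O(f^2)q,\qquad X'=\lambda B\eta+O(f^2+|\lambda|f^3)q+O(\mathbf 1_{[0,1]})\eta, \tag{17}
$$

where $B=\varphi^2f(1+2ba)/k\asymp f^3$ is positive.

Define $h_0(m)=\int_m^Mf^j$ for $m\ge1$, and $h_0(m)=mh_0(1)$ for $m\le1$. With a constant $K\ge1$ to be chosen, set

$$
h=1+\int_0^m\frac{h_0}{\varphi^2},\qquad\chi=\frac1{1+|\lambda|f/K}.
$$

By (4), $h\asymp f^{j-2}$, $|h'|\lesssim h$ and $|\chi'|\lesssim\chi\min(1,\sqrt{|\lambda|f/K})$. Let

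$$
N=\int\chi f^j(|\eta'|^2+|\eta|^2),\qquad N_1=|\lambda|\int\chi f^{j+1}|\eta|^2 .
$$

We insert (17) in $\int(Xh\chi\bar\eta)'=0$. Terms containing $\chi'\eta'\bar\eta$ are $O(K^{-1/2}\sqrt{NN_1})$, and terms supported in $[0,1]$ are $O(N_1/|\lambda|)$. Applying the Cauchy–Schwarz inequality to the terms with $q$, we find

$$
\Big|Z+\lambda\int h\chi B|\eta|^2\Big|\lesssim\big(K^{-1/2}+|\lambda|^{-1}\big)(N+N_1)+\sqrt{K(N+N_1)}\,\|q\|_j, \tag{18}
$$

where

$$
Z=\int h\chi\varphi^2|\eta'|^2+\int h_0\chi\,\eta'\bar\eta .
$$

Clearly $|Z|\lesssim N$. The real part of the last integral is $-\frac12\int(h_0\chi)'|\eta|^2$, and $-h_0'=f^j$ for $m\ge1$. Hence $\operatorname{Re}Z\ge cN$ with $c>0$, up to an error of the same form as the first term on the right of (18).

Multiply the expression inside the modulus in (18) by $e^{\mp i\phi_0}$, where the sign is opposite to that of $\operatorname{Im}\lambda$. For a small fixed angle $\phi_0$, the lower bound on $\operatorname{Re}Z$ survives with a smaller $c$. For large $|\lambda|$ we also have $\operatorname{Re}(e^{\mp i\phi_0}\lambda)\ge\frac12|\lambda|\sin\phi_0$. So the real part bounds a fixed multiple of $N+N_1$, up to the same error.

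Taking $K$ and then $|\lambda|$ large absorbs the errors and gives $N+N_1\lesssim\|q\|_j^2$. Since $\chi(1+|\lambda|f)\ge1$, we have $\|\theta\|_j^2\lesssim N+N_1$. Together with $u=2\theta-q$, this proves (16).

## VIII. Damping of sound

Suppose that, along some sequence $(C,w_0,\varepsilon)\to0$, there are eigenvalues with $\operatorname{Re}\lambda\ge-5/6$ and $|\lambda|\to\infty$. We derive a contradiction, passing to subsequences where needed. By (16), $q$ does not vanish identically.

### A. Energy balance

Multiplying $\varepsilon(\lambda-1)v=-\Pi'$ by $\bar v$ gives

$$
\varepsilon(\lambda-1)\|v\|_0^2+\varepsilon|\lambda|^2\int na^2f^3|u|^2=\int q\bar v',\qquad v'=\lambda af^2u . \tag{19}
$$

We multiply the second equation of (10) by $2\bar\theta/b$, integrate, and combine the real part with that of (19). This yields

$$
\mathcal E\operatorname{Re}\lambda=\varepsilon\|v\|_0^2-\varepsilon|\lambda|^2\int na^2f^3|u|^2-\frac2b\int kf|\theta'|^2-\frac2b\mathcal R, \tag{20}
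$$

where

$$
\mathcal E=\varepsilon\|v\|_0^2+\int f^2\Big(a|u|^2+\frac2b|\theta|^2\Big),
$$

$$
\mathcal R=\operatorname{Re}\int\Big\{f'\big[(k+2k_1)\theta+(k-k_1)q\big]\bar\theta'+f\big[(g+2g_1-2f)\theta+(g-g_1)q\big]\bar\theta\Big\}.
$$

By (16), $|\mathcal R|\lesssim\|q\|_1(\|\theta'\|_1+\|q\|_1)$. If $\operatorname{Re}\lambda\ge1$, the first term on the right of (20) is absorbed by the left side. Otherwise $|\operatorname{Im}\lambda|\asymp|\lambda|$, and the imaginary part of (19) gives $\varepsilon\|v\|_0^2\lesssim\|q\|_1^2$.

Introduce $\zeta=\sqrt\varepsilon|\lambda|f$, which is of the order of the local wave number of sound. In both cases (20) implies

$$
\|\zeta u\|_1+\|\theta'\|_1\lesssim\|q\|_1,\qquad\|\Pi-q\|_1\lesssim\sqrt\varepsilon\,\|q\|_1, \tag{21}
$$

where the second bound follows from the first and (9).

Next put $\zeta_\varepsilon=\min(\zeta,\varepsilon^{-1/2})$. The weight $\zeta_\varepsilon^2/(|\lambda|f)$ is at most one and has bounded derivative. Also $|J|\lesssim f(|\theta'|+|\theta|+|q|)$. Multiplying the second equation of (10) by $\zeta_\varepsilon^2\bar\theta/(\lambda f)$ and integrating by parts gives

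$$
\Big|\int\zeta_\varepsilon^2f(\theta+bau)\bar\theta\Big|\lesssim\|q\|_1^2 .
$$

With (21), this bounds $\|\zeta_\varepsilon\theta\|_1$, and hence

$$
\|\zeta_\varepsilon q\|_1\lesssim\|q\|_1 . \tag{22}
$$

Thus the norm of $q$ cannot concentrate where the wave number is large. In particular, $\zeta(M)$ is bounded.

### B. The limiting wave

Let $m_*$ be the point where $\zeta=1$. If $\zeta<1$ everywhere, take $m_*=0$. If $\zeta>1$ everywhere, take $m_*=M$. Then $\zeta(m_*)$ is bounded and $|\lambda|f(m_*)\to\infty$.

Put $x=m-m_*$ and $\hat f=f/f(m_*)$, and normalize $\int\hat f|q|^2=1$. We may assume that the intervals of $x$ converge, that $\hat f$ and $a$ converge locally uniformly, and that $\varepsilon\lambda^2f^2(m_*)\to\mu$.

By (16) and (21), $\theta$ is locally bounded in $H^1$. By (21) and the equation

$$
\Pi''=-\varepsilon\lambda(\lambda-1)af^2u,
$$

$\Pi$ is locally bounded in $H^2$. So $\theta$, $\Pi$, $q$ and $u$ converge locally in $L^2$, and $q=\Pi$ in the limit.

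Dividing the second equation of (10) by $\lambda f^2(m_*)$ shows that $\theta+bau\to0$ in the sense of distributions. The limit therefore obeys

$$
u=-\frac{\Pi}{1+2ba},\qquad\theta=\frac{ba\,\Pi}{1+2ba},\qquad\Pi''=\mu Z_*\Pi,\qquad Z_*=\frac{a\hat f^2}{1+2ba}. \tag{23}
$$

It satisfies $\Pi'=0$ at any finite end of the interval.

The limit is not zero. Before passing to the limit, for $x\ge0$,

$$
|\Pi'(x)|\lesssim\int_x^{M-m_*}\hat f^2|u|\lesssim\hat f^{3/2}(x). \tag{24}
$$

So $\Pi$ is uniformly bounded for $x\ge0$. By (21), no part of $\int\hat f|q|^2$ escapes to $+\infty$. By (22), none escapes to $-\infty$. Hence $\int\hat f|\Pi|^2=1$ in the limit.

### C. Sound that penetrates the cold region

Suppose that $m_*\to\infty$. Then the limiting interval extends to $-\infty$, and $|\mu|\ge1$. From (16), (21) and (23),

$$
\int\big(\hat f|\Pi'|^2+\hat f^3|\Pi|^2\big)\,dx<\infty . \tag{25}
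$$

Multiplying the equation in (23) by $\bar\Pi$ gives $\int|\Pi'|^2+\mu\int Z_*|\Pi|^2=0$. The boundary terms vanish by (24) and (25). So $\mu<0$.

The limiting coefficient is $a(W_*\hat f^2)$ for some $W_*\in[0,\infty]$, and its logarithmic derivative tends to zero as $x\to-\infty$. By (4), $Z_*$ is therefore decreasing for large negative $x$. There the positive function

$$
H=|\Pi'|^2+|\mu|Z_*|\Pi|^2
$$

obeys $H'=|\mu|Z_*'|\Pi|^2\le0$. It is thus bounded away from zero as $x\to-\infty$, which contradicts (25).

Physically, such a wave would extend into the gas, where its wavelength is short and viscosity absorbs it. The argument uses no property of the coefficients at intermediate densities beyond their smoothness and positivity.

### D. Sound in the gas

Suppose now that $m_*$ is bounded, so that $\sqrt\varepsilon|\lambda|$ is bounded. We return to the coordinate $m$. In the limit $f=f_\infty$ and $a=1$. With $\alpha=b/\gamma$ and $\gamma\Omega^2=-\lim\varepsilon\lambda^2$, Eq. (23) becomes

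$$
-\Pi''=\Omega^2f^2\Pi,\qquad\Pi'(0)=\Pi'(\infty)=0,\qquad\theta=\alpha\Pi,\qquad u=-\Pi/\gamma . \tag{26}
$$

The constraint $\int af^2u=0$ passes to the limit and gives $\int f^2\Pi=0$. So $\Pi$ is not constant, $\Omega^2>0$, and $\Pi$ can be taken real. Define

$$
I_j=\int_0^\infty f^j\Pi^2,\qquad P=\int_0^\infty f\,\Pi'^2 .
$$

We pass to the limit in (20). Since $\varepsilon|\lambda|\to0$, Eqs. (9), (16) and (24) bound $q$, $\theta$ and $u$ in the norm $\|\cdot\|_{1/2}$. They therefore converge strongly in $\|\cdot\|_1$, while $\theta'$ converges weakly in that norm. Using (24) and $f''=f-f^2$, we find

$$
\varepsilon\|v\|_0^2\to\frac{I_2}\gamma,\qquad\mathcal E\to\frac{2I_2}\gamma,\qquad\frac2b\mathcal R\to\frac{(1+\alpha)I_1+(1-3\alpha)I_2}{\gamma}.
$$

The viscous term tends to $\beta\Omega^2I_3/\gamma$. The lower limit of the conduction term is at least $2\alpha P/\gamma$. Hence

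$$
2I_2\limsup\operatorname{Re}\lambda\le3\alpha I_2-(1+\alpha)I_1-2\alpha P-\beta\Omega^2I_3 . \tag{27}
$$

To bound the right side, multiply (26) by $f\Pi$ and by $z\Pi'$. Using $z'=f/3$ and $(zf^2)'=\frac53f^3-2f^2$, we obtain

$$
P-\tfrac12(I_1-I_2)=\Omega^2I_3,\qquad P=\Omega^2(6I_2-5I_3). \tag{28}
$$

In the variable $z$,

$$
P=\tfrac34\int_0^1(1-z^2)^2\Pi_z^2\,dz,\qquad I_2=\tfrac92\int_0^1(1-z^2)\Pi^2dz .
$$

The corresponding Gegenbauer operator has eigenvalues $l(l+3)$. The even extension of $\Pi$ is orthogonal to constants, so only $l\ge2$ contribute, and $P\ge\frac53I_2$. Since $f\le3/2$, it follows that $\Omega^2I_2=\int\Pi'^2\ge\frac23P\ge\frac{10}9I_2$.

Equations (28) give $I_1-I_2=12\Omega^2(I_2-I_3)$. Also $I_1-2I_2+I_3=\int f(1-f)^2\Pi^2\ge0$. As $12\Omega^2>1$, these two facts imply $I_1\ge I_2$.

By the first identity in (28), the right side of (27) equals

$$
-(1-2\alpha)I_2-(1+\alpha-\beta/2)(I_1-I_2)-(2\alpha+\beta)P .
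$$

We conclude that

$$
\limsup\operatorname{Re}\lambda\le-\frac12\Big(1+\frac{4\alpha}3+\frac{5\beta}3\Big). \tag{29}
$$

This bound is $-7/8$ for disks and $-97/90$ for spheres. Both values contradict $\operatorname{Re}\lambda\ge-5/6$.

Thus, for small $C,w_0,\varepsilon$, all eigenvalues with $\operatorname{Re}\lambda\ge-5/6$ lie in one fixed disk. Section VI then completes the proof of Result 3(a).

## IX. Non-linear stability

We use the principle of linearized stability in the following form ([9], Theorem 9.1.2). Let $\mathcal D$ be a Banach space densely embedded in a Banach space $\mathcal X$. Let $\mathcal F$ be a $C^2$ map from a neighborhood of zero in $\mathcal D$ to $\mathcal X$, with $\mathcal F(0)=0$. Suppose that $\mathcal F'(0)$ is sectorial with domain $\mathcal D$ and has spectral bound below $-\omega<0$. Then solutions of $\phi_s=\mathcal F(\phi)$ with small data in $\mathcal D$ are global and are $O(e^{-\omega s})$ in $\mathcal D$.

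We apply this to the deviation of $(V,v,y)$ from the IS in (8), with

$$
\mathcal X=H^1\times L^2\times L^2,\qquad\mathcal D=H^1\times H^2\times H^2 .
$$

The first component has zero mean, and elements of $\mathcal D$ obey $v=y_m=0$ at the ends.

At fixed parameters, $f$ is bounded below. Since $H^1$ is an algebra, (8) defines a smooth map from a neighborhood of zero in $\mathcal D$ to $\mathcal X$.

The principal part of the linearization is triangular. It consists of two uniformly elliptic operators, acting on $v$ and $y$, together with $V_s=v_m$. The elliptic resolvent estimates show that it is sectorial on $\mathcal X$. The remaining terms are bounded on $\mathcal X$ or are of first order in $v$ and $y$, so they preserve this property.

By Result 3(a), the spectral bound is $\lambda_1$. Since $e^{-\omega s}=[1+t/t_c]^{-\omega}$, Result 3(b) follows.

## X. Conclusion

We have shown that a long channel of nearly elastic hard spheres has a stable cooling state at every mean density below close packing. The state consists of a jammed block, a liquid layer of bounded thickness, and a hot gas of logarithmically large mass. Its cooling time is given by (6), and no container shape gives a higher order of growth.

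The dense region determines where the gas ends, but it drops out of the limiting spectrum. This is why the relaxation exponent approaches $4/(3\gamma)$ for all the constitutive relations considered.

For the dilute gas, in the time variable used in the simulations of Ref. [6], the slowest rate is asymptotically $|\lambda_1|\sqrt{3l_{cr}/L}$, which tends to zero with size. The rise from about $0.4$ to $40$–$60$ reported there at $L/l_{cr}=7$ and $8$ therefore cannot represent the large-size behavior of the slowest mode.

Several questions remain. Our proof gives no numerical value for $\delta$. It does not show that arbitrary initial data reach the IS, as conjectured in Ref. [6], and it does not treat transverse perturbations in wide containers. Finally, the fluid mechanical description of the jammed block is an assumption, whose range of validity can only be decided at the level of the particles.

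## References

[1] P. K. Haff, J. Fluid Mech. **134**, 401 (1983).

[2] I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993); S. McNamara, Phys. Fluids A **5**, 3056 (1993).

[3] B. Meerson, I. Fouxon and A. Vilenkin, Phys. Rev. E **77**, 021307 (2008), arXiv:0708.3085.

[4] I. Fouxon, *Finite-time collapse and soliton-like states in the dynamics of dissipative gases*, arXiv:0812.1315.

[5] I. Kolvin, E. Livne and B. Meerson, *Navier-Stokes hydrodynamics of thermal collapse in a freely cooling granular gas*, arXiv:0912.0661.

[6] I. Fouxon, *Inhomogeneous quasi-stationary state of dense fluid of inelastic hard spheres*, arXiv:1402.4149.

[7] E. Khain and B. Meerson, *Oscillatory instability in a driven granular gas*, arXiv:cond-mat/0311303.

[8] E. L. Grossman, T. Zhou and E. Ben-Naim, Phys. Rev. E **55**, 4200 (1997), arXiv:cond-mat/9607165.

[9] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, Basel, 1995).
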